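# Tailored graph ensembles beyond leading order: counting networks with prescribed degree correlations in the presence of hubs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the simple graphs with a prescribed degree distribution and prescribed degree-degree correlations. The leading-order entropy determines this number only up to a factor $e^{o(N)}$. We prove that it factorizes over degree classes, apart from a factor $\exp(\frac12\mathrm{Tr}P-\frac14\mathrm{Tr}P^2)$, where $P$ is the degree transition matrix, and we bound the error at finite size. For scale-free networks with independently drawn degrees, the relative error vanishes for every exponent $\gamma>2$. For $\gamma>1+\sqrt2$ we obtain a fully closed formula with vanishing relative error. The proof uses an exact interpolation between directed and undirected graphs.

## 1. Introduction

The number of graphs that share the macroscopic features of an observed network measures how much those features tell us about it. To compare two descriptions of one network by their information content, one needs this number with a controlled error. Hubs make this difficult. The *E. coli* protein network studied in [1] has $N=2457$, $\langle k\rangle=7.05$ and a node of degree 641, far above the structural cutoff $\sqrt{N\langle k\rangle}\approx132$. At such degrees the exclusion of multiple links is a strong constraint.

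Annibale, Coolen, Fernandes, Fraternali and Kleinjung [1] derived the entropy of ensembles with given degree statistics and degree correlations, with an error $o(N)$. Related calculations cover other constraints [2], directed graphs [3] and node neighbourhoods [4]. Heuristic corrections for broad degree distributions appear in [5]. Rigorous large deviation theory [6,7] also works to precision $o(N)$, and [7] gives sharp counts for bounded coloured degree sequences. Graphs with exactly prescribed correlations can be constructed and sampled [8,9], but we know of no sharp formula for their number when hubs are present.

More is known when only the degrees are prescribed. Near-regular sequences have been enumerated at all densities [10,11]. Gao and Wormald [12] treated independently drawn power-law degrees with $\gamma>1+\sqrt3$. Mehrdad [13] compares graphs with digraphs that have prescribed in- and out-degrees. These results do not fix the degree correlations, which add a number of constraints that grows as a power of $N$.

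In this paper we reduce the error in the total entropy from $o(N)$ to $o(1)$, for networks whose largest degree can far exceed $\sqrt N$. Our starting point is the independence heuristic of Good [14], which Canfield and McKay [15] showed to be off by a factor $e^{-1/2}$ for a wide range of semiregular binary matrices. We derive an exact expression for the error of this heuristic, valid for any number of degree classes, and then evaluate it. The elementary moves in our proofs are the row trades used in matrix sampling [16].

## 2. Definitions and properties of degree classes

### 2.1. Networks, degree classes, and joint degree matrices

We study simple undirected graphs $\mathbf c=\{c_{ij}\}$ on $N$ labelled nodes, divided into classes $a=1,\dots,K$. Class $a$ contains $n_a$ nodes, each of degree $k_a\ge1$, and we put $m_a=n_ak_a$. The joint degree matrix is

$$J_{ab}=\sum_{i\in a,\,j\in b}c_{ij},\qquad \sum_bJ_{ab}=m_a .\tag{1}$$

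We call the links between classes $a$ and $b$ a *block*. Their number is $L_{ab}=J_{ab}/(1+\delta_{ab})$. When the classes are the sets of nodes of equal degree, prescribing $\{n_a\}$ and $J$ amounts to prescribing the functions $p(k)$ and $\Pi(k,k')$ of [1], with $W=J/N\langle k\rangle$.

Let $G$ be the number of graphs with the given classes and the given $J$. We assume $G>0$. The ensembles of [1] assign the same probability to all these graphs. The number of graphs with characteristics $\{p,\Pi\}$ is $\mathcal N=G\,N!/\prod_an_a!$.

### 2.2. One-class probabilities and crowding

Write $D_{ab}=n_a(n_b-\delta_{ab})$. Without the degree constraints, the number of graphs with block totals $J$ is

$$Z=\prod_{a<b}\binom{D_{ab}}{J_{ab}}\prod_a\binom{D_{aa}/2}{J_{aa}/2}.$$

Fix a class $a$. Independently for each $b$, choose uniformly $J_{ab}$ of the $D_{ab}$ ordered pairs $(i,j)$ with $i\in a$, $j\in b$ and $j\ne i$. Let $R_a$ be the probability that each $i\in a$ is the first entry of exactly $k_a$ chosen pairs. This quantity involves the degree constraints of one class only, and $R_a=1$ if $n_a=1$.

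We also define

$$P_{ab}=\frac{J_{ab}}{m_a},\qquad \kappa_a=\frac1{m_a}\sum_b\frac{J_{ab}(J_{ab}-1)}{n_an_b},\qquad \theta_{ab}=\sum_{s=0}^{J_{ab}-1}\frac1{D_{ab}-s}.$$

The *crowding* $\kappa_a$ measures the fraction of neighbours shared by two nodes of class $a$. It can be small even when some blocks are completely filled. The number $\theta_{ab}$ is at least the density $J_{ab}/D_{ab}$, is close to it for sparse blocks, and is always $O(\log N)$.

Falling factorials are written $(x)_h$. Outside section 4, the constants $C$ and those implied by $O(\cdot)$ are absolute.

## 3. Counting graphs with controlled macroscopic structure

### 3.1. The counting formulae

There is an absolute constant $\kappa_0>0$ for which the following two statements hold, provided $\kappa_a\le\kappa_0$ for every class with $n_a\ge2$.

- *Factorization over degree classes:*

$$G=Z\Big(\prod_aR_a\Big)\exp\Big[\tfrac12\mathrm{Tr}P-\tfrac14\mathrm{Tr}P^2+O(\epsilon)\Big],\tag{2}$$

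$$\epsilon=\sum_{ab:\,J_{ab}>0}P_{ab}P_{ba}\Big(\kappa_a+\theta_{ab}+\frac1{n_a}+\frac1{J_{ab}}\Big)+\sum_aP_{aa}\Big(\kappa_a+\theta_{aa}+\frac1{n_a}\Big).$$

- *Closed form of the factors:* for $n_a\ge2$,

$$R_a=\frac{m_a!}{(k_a!)^{n_a}\,n_a^{m_a}}\prod_b\prod_{s=1}^{J_{ab}-1}\Big[1-\frac{s(n_a-1)}{m_a(D_{ab}-1)}\Big]^{-1}e^{O(n_a\kappa_a^2+\kappa_a/k_a)}.\tag{3}$$

Together they give a closed formula for $\log G$ with error $O(\epsilon+\epsilon')$, where

$$\epsilon'=\sum_{a:\,n_a\ge2}\big(n_a\kappa_a^2+\kappa_a/k_a\big).$$

Both errors are computable from the observed $J$. In section 4.2 we show that, for scale-free networks, $\epsilon\to0$ if $\gamma>2$ and $\epsilon'\to0$ if $\gamma>1+\sqrt2$.

### 3.2. Definition of the interpolating ensembles

Let $\mathbf s=\{s_{ab}\}$ be symmetric, with $0\le s_{ab}\le J_{ab}$ and $s_{aa}$ even. A *configuration* is a pair $(S,X)$. Here $S$ is a simple graph whose matrix (1) is $\mathbf s$, and $X$ is a directed graph without loops or repeated arcs. It has $J_{ab}$ arcs from $a$ to $b$ and contains both orientations of every link of $S$.

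Let $T(\mathbf s)>0$ be the fraction of configurations in which every out-degree in $X$ equals the prescribed degree. At $\mathbf s=0$ the classes are independent, and at $\mathbf s=J$ the two graphs coincide. Hence

$$T(0)=\prod_aR_a,\qquad T(J)=G/Z .\tag{4}$$

We use $\mathbb E$ for the uniform average over configurations with the correct out-degrees, and introduce three notions.

- *Stubs.* An arc that does not belong to a link of $S$ is called single. The stubs are the two ends of each link and the tail of each single arc. We number the links and single arcs of each block at random, and orient links inside a class at random.

- *Columns.* Let $i\ne i'$ belong to the same class. For each other node $l$, the node pairs $\{i,l\}$ and $\{i',l\}$ form a column. The pair $\{i,i'\}$ forms one further column. A column holds at most one stub at $i$ and at most one at $i'$, and is *shared* if it holds both. *Flipping* a column exchanges $i$ and $i'$ in all its links and arcs. This preserves the block totals and moves no stub at any other node.

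- *Probes.* These are the first one or two links of a block. We write $u(i,i')$ for $k_a$ minus the number of shared columns that contain no probe. If $i$ carries an end of a probe, then $1\le u(i,i')\le k_a$.

Give each stub at $i$ the weight $x_i$, and let $\langle F\rangle$ be the coefficient of $\prod_ix_i^{k_i}$ in $F$. Suppose $F$ generates a family of partial configurations that is closed under flipping its columns. Then

$$\big\langle(x_i-x_{i'})^2F\big\rangle=-2\big\langle x_ix_{i'}F/u\big\rangle ,\tag{5}$$

where on the right each member is divided by $u=k_a-I$, with $I$ its number of shared columns.

To prove this, average a member over all flips. Its dependence on $x_i,x_{i'}$ becomes proportional to $(x_ix_{i'})^I(x_i+x_{i'})^U$, and only $U=2u-2$ contributes. Equation (5) then reduces to

$$\binom{2u-2}{u-1}-\binom{2u-2}{u}=\frac1u\binom{2u-2}{u-1}.$$

### 3.3. Exact ratios of successive ensembles

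We raise one entry $s=s_{ab}$, keep the other blocks fixed, and write $D=D_{ab}$ and $J=J_{ab}$. Averages refer to the ensemble after the step.

Let the probes be $(i,j)$ and $(i',j')$, with $i,i'\in a$ and $j,j'\in b$. Put $u=u(i,i')$ and $v=u(j,j')$. Let $\chi$ be the indicator that the four nodes are distinct and that no arc joins $i$ with $j'$ or $i'$ with $j$. The following identities hold without any assumption on $\kappa_a$. They are derived in Appendix A.

- *Links between two classes:*

$$\frac{T(s)}{T(s+1)}=1+\frac{s}{D-s}\,\mathbb E\Big[\frac{\chi}{uv}\Big].\tag{6}$$

- *Links inside a class:*

$$\frac{T(s)}{T(s+2)}=1+\frac1{D-s-1}\Big\{s\,\mathbb E\Big[\frac\chi{uv}\Big]-s\,\mathbb E\Big[\frac{\chi'}u\Big]-\mathbb E\Big[\frac tw\Big]\Big\}.\tag{7}$$

Here $\chi'$ is the indicator that $j=j'$ and that no arc joins $i$ with $i'$. In the last term $(i,j)$ is the only probe, $w=u(i,j)$, and $t$ counts the nodes of $a\setminus\{i,j\}$ that receive an arc from neither $i$ nor $j$. Terms with prefactor $s=0$ are absent.

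For example, for four nodes of degree one, (7) gives $9/11$ at $s=0$ and $1$ at $s=2$. Direct counting gives $T(0)=9/55$ and $T(4)=1/5$, in agreement.

Since (6) is at least one, $G\le Z\prod_aR_a$ at every density whenever there are no links inside classes.

### 3.4. Properties of the interpolating ensembles

The following bounds hold uniformly in $\mathbf s$ and are proved in Appendix B.

- *Pinning.* Condition on the positions of any set of stubs, which we call pinned. A further stub in class $a$ lies at a specified node with probability at most

$$1/(1+f),\tag{8}$$

where $f$ is the number of other nodes of $a$ without a pinned stub. If all pinned stubs lie on at most four nodes, including the specified one, this is at most $4/n_a$.

- *Arc probabilities.* Condition on the positions of the probes. If $i\in a$ and $l\in b$ carry probe ends and are not joined by a probe, then

$$\mathrm{Prob}(i\to l)\le CJ_{ab}/(n_an_b).\tag{9}$$

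- *Shared neighbours.* Condition on the positions of the probes. Suppose that distinct nodes $i,i'\in a$ both carry probe ends, that every probe has an end at one of them, and that $\kappa_a\le\kappa_0$. Then

$$1\le\mathbb E\big[(k_a/u(i,i'))^2\big]\le1+C(\kappa_a+1/n_a).\tag{10}$$

### 3.5. Factorization over degree classes

By (4), it suffices to sum the logarithms of (6) and (7), one block at a time. Write each ratio as $1+\delta_s$, and put $\theta=\theta_{ab}$ and $\lambda=\kappa_a+\kappa_b+\theta+1/n_a+1/n_b$.

If $a\ne b$ and one of the two classes has a single node, then $\chi=0$. The block contributes nothing, and its term in $\mathrm{Tr}P^2$ is absorbed in $O(\epsilon)$. We may therefore assume $n_a,n_b\ge2$.

By (8) and (9), $\mathrm{Prob}(\chi=0)=O(\lambda)$. Using $uv\le k_ak_b$ for the lower bound, and the Cauchy–Schwarz inequality with (10) for the upper bound, we find

$$\mathbb E\Big[\frac\chi{uv}\Big]=\frac{1+O(\lambda)}{k_ak_b},\qquad \mathbb E\Big[\frac\chi{uv}\Big]\le\frac C{k_ak_b}.\tag{11}$$

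*Blocks with $a\neq b$.* If $\theta\le\frac14$, then $D-s=D(1+O(\theta))$ and $\delta_s=O(\theta)$. Hence

$$\sum_s\log(1+\delta_s)=\frac{J(J-1)}{2Dk_ak_b}\,(1+O(\lambda))=\tfrac12P_{ab}P_{ba}\big(1+O(\lambda+1/J)\big).\tag{12}$$

If $\theta>\frac14$, then $J>D/5$, because $\theta\le J/(D-J+1)$. In that case

$$0\le\sum_s\log(1+\delta_s)\le\frac{CJ\theta}{k_ak_b}=O(\theta P_{ab}P_{ba}),$$

so the last expression in (12) remains valid.

*Blocks with $a=b$.* We drop the class index. By (8) and (10), $\mathbb E[\chi'/u]\le C/(nk)$. Each of $i$ and $j$ has on average at most $4J/n$ non-probe stubs in this block, so $n-2-8J/n\le\mathbb E\,t$, while $t\le n$. With (10) this gives

$$\mathbb E[t/w]=(n/k)(1+O(\lambda)),\qquad \mathbb E[t/w]\le Cn/k .$$

We must keep $1+\delta_s$ away from zero.

- If $\theta\le\frac14$, the negative part of $\delta_s$ is at most $C/m$. Since $J\ge2$ implies $\kappa\ge2/m^3$, this is at most $\frac12$ for small $\kappa_0$.
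- If $\theta>\frac14$, then $J\ge n^2/10$ and hence $\kappa\ge n/(200k)$. The negative part is at most $Cn/k$, which is again at most $\frac12$.

For $\theta\le\frac14$ we have $\delta_s=O(\theta+1/n)$. Summation over $s=0,2,\dots,J-2$ gives

$$\sum_s\log(1+\delta_s)=\tfrac14P_{aa}^2\big(1+O(\lambda+1/J)\big)-\tfrac12P_{aa}\big(1+O(\lambda)\big).\tag{13}$$

The term with $\chi'$ has contributed only $O(\theta P_{aa})$. For $\theta>\frac14$ the sum is at most $C\theta(J/k^2+n/k)=O(\theta P_{aa}^2+\theta P_{aa})$ in absolute value, so (13) still holds.

The sum of (12) over $a<b$ and (13) over $a$ is $\log[T(0)/T(J)]$. This proves (2).

### 3.6. Evaluation of the one-class probabilities

Fix a class with $n\ge2$ nodes and drop the index $a$. Each node has $d_b=D_b/n$ *slots* for class $b$. Let $h_{b,s}$ be the average weight of a uniform $s$-subset of these $D_b$ slots, and let $h=n^{-1}\sum_ix_i$. Then

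$$R=\Big\langle\prod_bh_{b,J_b}\Big\rangle,\qquad \langle h^m\rangle=\frac{m!}{(k!)^nn^m}.$$

We pass from the second expression to the first by repeatedly replacing $h_{b,s}h$ with $h_{b,s+1}$. An independently chosen slot falls in a given $s$-subset with probability $s/D_b$. This gives an identity of the kind used to prove Newton's inequalities:

$$h_{b,s}h-h_{b,s+1}=\frac s{2D_b}\,\overline{(x_i-x_{i'})^2\,x^Y}.$$

The bar averages over two distinct slots, located at $i$ and $i'$, and over an $(s-1)$-subset $Y$ of the other slots, whose weight is $x^Y$. The two distinguished slots act as probes.

For $i\ne i'$, form columns by pairing the slots of the two nodes within each block, with the probes paired to each other. Each factor $h$ counts as a column that is never shared. By (5), the ratio of the coefficients before and after the replacement is

$$1-\frac s{D_b}\,\mathbb E\big[\mathbf 1_{i\ne i'}/u\big].\tag{14}$$

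As noted at the end of Appendix B, in this ensemble $\mathbb E[k/u\,|\,i,i']=1+O(\kappa)$.

It remains to find $\mathrm{Prob}(i\ne i')$, which is one if $d_b=1$. For $d_b\ge2$, let $\alpha$ be the probability that the probes occupy two specified slots at different nodes, and $\beta$ the corresponding probability for slots at the same node. Place the probes in two different columns, and mark occupied slots with a variable $y$. The weights of these two columns differ by

$$\tfrac12y^2\big[x_i^2(1+yx_{i'})^2+x_{i'}^2(1+yx_i)^2\big]-y^2x_ix_{i'}(1+yx_i)(1+yx_{i'})=\tfrac12y^2(x_i-x_{i'})^2 .$$

Hence (5) gives $0\le1-\beta/\alpha\le\mathbb E[1/u]\le C/k$, and

$$\mathrm{Prob}(i\ne i')=\frac{(n-1)d_b}{(n-1)d_b+(d_b-1)\beta/\alpha}=\frac{(n-1)d_b}{D_b-1}\big(1+O(1/m)\big).$$

Thus (14) equals $1-\rho_{bs}(1+O(\kappa+1/m))$, where $\rho_{bs}=s(n-1)/[m(D_b-1)]$.

For $J_b\ge2$ we have $D_b-1\ge nn_b/4$ and $(J_b-1)^2/(nn_b)^2\le k\kappa$. Therefore $\rho_{bs}\le4\sqrt\kappa$ and $\sum_{b,s}\rho_{bs}\le2n\kappa$. Taking logarithms and summing gives a total error $O(n\kappa(\kappa+1/m))$. This proves (3).

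## 4. Quantitative tools for networks

### 4.1. Entropy up to vanishing corrections

Two classical regimes provide checks on (2) and (3).

- *Finitely many degrees.* Fix the set of degrees, and let all $n_a$ and all nonzero $J_{ab}$ be of order $N$. Then $\epsilon+\epsilon'=O(1/N)$. With $B_{ab}=(k_a-1)P_{ab}$, Stirling's formula gives

$$\begin{aligned}\log\mathcal N={}&NS+\tfrac12\log(2\pi N)+\tfrac12\sum_a\log k_a-\tfrac12\sum_{a\le b:\,L_{ab}>0}\log(2\pi L_{ab})\\&-\tfrac12\mathrm{Tr}B-\tfrac14\mathrm{Tr}B^2+O(1/N).\end{aligned}$$

The leading term is the entropy of [1]:

$$S=\tfrac12\langle k\rangle\big[\log(N\langle k\rangle)-1\big]-\sum_kp(k)\log[p(k)k!]-\tfrac12\langle k\rangle\sum_{kk'}W(k,k')\log\Pi(k,k').$$

- *Regular graphs.* For $K=1$ and $1\le k\le\kappa_0N$, equation (2) reads

$$G=\binom{N(N-1)/2}{Nk/2}\binom{N-1}{k}^N\binom{N(N-1)}{Nk}^{-1}e^{1/4+O(k/N)}.$$

For $k=o(N)$ this is the known formula of [10,11].

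### 4.2. Scale-free networks

Draw the degrees independently from a distribution with $c_1k^{-\gamma}\le p(k)\le c_2k^{-\gamma}$ for all $k\ge1$, where $c_1>0$ and $\gamma>2$. Condition on their being graphical. This event has probability tending to $\frac12$ [17], so statements that hold with probability tending to one survive the conditioning.

Given the degrees, draw $\mathbf c$ with probability proportional to $\prod_{i<j}Q(k_i,k_j)^{c_{ij}}$, where the symmetric kernel $Q$ lies between two positive constants. This covers the uniform ensemble and the ensembles of [1] with such kernels. Let $J$ be the joint degree matrix of $\mathbf c$.

We prove that there is a constant $\zeta>0$ such that, with probability tending to one:

- *For every $\gamma>2$,* the crowding condition holds and $\epsilon\le N^{-\zeta}$. Thus (2) has vanishing relative error.
- *For every $\gamma>1+\sqrt2$,* also $\epsilon'\le N^{-\zeta}$. Thus the closed formula (2), (3) has vanishing relative error.

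Constants may now depend on $p$ and on the bounds for $Q$.

*The degrees.* Put $M=\sum_ik_i$, $\Delta=\max_ik_i$ and $w_a=m_a/M$. Fix $\delta>0$ with $\delta<1/(2\gamma)$ and $\gamma\delta+1/(\gamma-1)<1$. Call a class *bulk* if $k_a\le N^\delta$, and take $\eta>0$ sufficiently small. The Markov and Chernoff inequalities give, with probability tending to one,

$$M\asymp N,\quad \Delta\le N^{\frac1{\gamma-1}+o(1)},\quad K\le N^{\frac1\gamma+o(1)},\quad \sum_ik_i^{\gamma-1}\le N^{1+o(1)},\quad \sum_{a\notin\text{bulk}}w_a\le N^{-2\eta}.$$

They also give at least $c_1Nk^{-\gamma}/2$ nodes of each degree $k\le N^{1/\gamma-\delta}$. Consequently $m_a\ge N^{1/\gamma-\delta}$ for every class. We fix such a degree sequence.

*The links.* We use a standard switching [18]. Given a bounded number of required links and a further link $ij$, choose an oriented link $xy$ that is not required, and replace $ij,xy$ by $ix,jy$. The $\Delta$ largest degrees sum to at most $\Delta N^\delta+MN^{-2\eta}=o(M)$, so $M-o(M)$ choices give a simple graph. Each resulting graph arises in at most $k_ik_j$ ways, and its weight changes by a bounded factor.

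The conditional probability of $ij$ is therefore at most $Ck_ik_j/M$. It follows that the joint factorial moments of the $L_{ab}$, of any fixed order, are at most those of independent Poisson variables with means $Cm_am_b/M$.

*The crowding.* For bulk $b$ we have $J_{ab}/(n_an_b)\le\Delta/n_b\le N^{-\eta}$. The number of links from $a$ to non-bulk classes has its $r$th factorial moment bounded by $(Cm_aN^{-2\eta})^r$. It therefore exceeds $m_aN^{-\eta}$ with probability $O(N^{-r\eta})$. Taking $r>1/\eta$ and a union bound gives $\max_a\kappa_a=O(N^{-\eta})$.

*The error $\epsilon$.* The moment bounds give

$$\mathbb E[P_{ab}P_{ba}]\le C\Big(w_aw_b+\frac1M\Big),\qquad \mathbb E\Big[\frac{J_{ab}}{m_am_b}\Big]\le\frac CM,\qquad \mathbb E P_{aa}\le Cw_a .$$

The terms with $1/J_{ab}$ thus have total mean $O(K^2/M)$. In the other terms, $\kappa_a+\theta_{ab}+1/n_a$ is $O(N^{-\eta})$ if both classes are bulk, and $O(\log N)$ otherwise. The latter terms have total mean weight $O(N^{-2\eta}+K^2/M)$. Since $K^2/M\le N^{2/\gamma-1+o(1)}$, Markov's inequality proves the first claim.

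*The error $\epsilon'$.* The degrees $k_a$ are distinct, so $\sum_a\kappa_a/k_a=O(N^{-\eta}\log N)$. Define

$$q_{ab}=\frac{k_ak_b}M,\qquad \bar\kappa_a=\sum_bw_b\min(1,q_{ab})=O(N^{-\eta}).$$

We have $\kappa_a\le U_a/m_a+P_{aa}/n_a^2$, where

$$U_a=\sum_{b:\,q_{ab}\le1}\frac{4L_{ab}(L_{ab}-1)}{n_an_b}+\sum_{b:\,q_{ab}>1}2L_{ab}.$$

The term $P_{aa}/n_a^2$ contributes $O(\epsilon)$ to $\sum_an_a\kappa_a^2$.

The square $U_a^2$ is a nonnegative combination of products of falling factorials, so we may bound its mean using the Poisson variables. Their means are $Cm_aw_b=Cn_an_bq_{ab}$, and with them $U_a$ has mean and variance $O(m_a\bar\kappa_a)$. Hence

$$\mathbb E\big[n_a(U_a/m_a)^2\big]\le C\big(n_a\bar\kappa_a^2+\bar\kappa_a/k_a\big).$$

The last term sums to $O(N^{-\eta}\log N)$. For the first, use $\min(1,q)\le q^\sigma$ with $0\le\sigma\le1$. If $\gamma\le3$, take $\sigma=(\gamma-1)/2$ and obtain

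$$\sum_an_a\bar\kappa_a^2\le\sum_i\Big(\frac{k_i}M\Big)^{2\sigma}\Big(\frac1M\sum_jk_j^{1+\sigma}\Big)^2\le N^{2-\gamma+o(1)}\Delta^{3-\gamma}\le N^{\frac{1+2\gamma-\gamma^2}{\gamma-1}+o(1)}.$$

The exponent is negative for $\gamma>1+\sqrt2$. If $\gamma>3$, the choice $\sigma=1$ gives $N^{-1+o(1)}$. Markov's inequality proves the second claim.

## 5. Discussion

We have shown that the degree constraints of different classes in a tailored ensemble are nearly independent. Up to the error $\epsilon$, their interaction is described by the first two traces of the degree transition matrix. For scale-free networks this reduces the count to one-class problems throughout the range $\gamma>2$. For $\gamma>1+\sqrt2\approx2.414$ it gives the total entropy in closed form up to $o(1)$. That range includes networks with infinite degree variance and hubs of degree up to nearly $N^{0.707}$.

The analysis has limits. For $2<\gamma\le1+\sqrt2$ the factors $R_a$ in (2) remain coefficients of explicit polynomials, and we have not evaluated them in closed form to the required precision. This would need the distribution of shared columns in (14) beyond leading order. The identities (6) and (7) hold at every density, but our evaluation of them requires small crowding, and we have not optimized the constants. Like [1], we do not constrain short loops.

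## Appendix A. Exact ratios in the interpolating ensembles

Before the out-degrees are imposed, different blocks are independent. Thus $T$ is the coefficient $\langle\cdot\rangle$ of the product of their average weights. Let $g_s$ be the average weight of the block being changed, and put $\xi_i=yx_i/(1+yx_i)$.

*Links between two classes.* For a set $Y\subset a\times b$, let $A(Y)$ be the average weight of the arcs from $a$ to $b$, given that they include $Y$:

$$A(Y)=\binom{D-|Y|}{J-|Y|}^{-1}[y^J]\;\Omega\prod_{(i,j)\in Y}\xi_i,\qquad \Omega=\prod_{i\in a}(1+yx_i)^{n_b}.$$

Define $A'(Y)$, $\Omega'$ and $\xi'_j$ in the same way for the arcs from $b$ to $a$, using a variable $y'$.

Then $g_s$ is the average of $A(S)A'(S)$. Moreover $A(S)$ is the average of $A(S\cup e)$ over $e\notin S$, and likewise for $A'$. Hence $g_{s+1}-g_s$ is the average of

$$\tfrac12\,[A(S\cup e)-A(S\cup e')]\,[A'(S\cup e)-A'(S\cup e')]$$

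over $S$ and over independent $e=(i,j)$ and $e'=(i',j')$ outside $S$. Marking links with $z$, we obtain

$$g_{s+1}-g_s=\frac{[y^Jy'^Jz^s]\;\Omega\Omega'\,\Sigma}{2(D-s)^2\binom Ds\binom{D-s-1}{J-s-1}^2},$$

$$\Sigma=\sum_{e,e'}(\xi_i-\xi_{i'})(\xi'_j-\xi'_{j'})\prod_{(l,l')\ne e,e'}(1+z\xi_l\xi'_{l'}).\tag{A.1}$$

Only terms with $i\ne i'$ and $j\ne j'$ survive. Average each with the term in which $j$ and $j'$ are exchanged, using

$$(1+z\xi_i\xi'_{j'})(1+z\xi_{i'}\xi'_j)-(1+z\xi_i\xi'_j)(1+z\xi_{i'}\xi'_{j'})=-z(\xi_i-\xi_{i'})(\xi'_j-\xi'_{j'}).$$

Since $(1+yx_i)(1+yx_{i'})(\xi_i-\xi_{i'})=y(x_i-x_{i'})$, this gives

$$\Omega\Omega'\Sigma=-\frac z2\,y^2y'^2\sum_{i\ne i',\,j\ne j'}(x_i-x_{i'})^2(x_j-x_{j'})^2\,F.\tag{A.2}$$

Here $F$ is the product of $(1+yx_l)(1+y'x_{l'})+zyy'x_lx_{l'}$ over all $(l,l')$ outside $\{i,i'\}\times\{j,j'\}$. It generates the states of those node pairs.

Multiply by the weights of the other blocks. The remaining columns of $(i,i')$ and of $(j,j')$ are disjoint, so (5) applies to both and yields a factor $4/(uv)$. The configurations counted contain $e$, $e'$ and $s-1$ other links of the block, and have $\chi=1$. The numerator in (A.1) therefore contributes

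$$-2(s+1)s\;\mathbb E\Big[\frac\chi{uv}\Big]\,T(s+1)\binom D{s+1}\binom{D-s-1}{J-s-1}^2 .$$

Division by the denominator gives (6).

*Links inside a class.* Now $\Omega=\prod_{i\in a}(1+yx_i)^{n_a-1}$, and $S$ leaves $V=D-s$ ordered pairs free. Draw free pairs $(i,j)$ and $(i',j')\ne(j,i)$ uniformly.

Requiring the arcs $(i,j)$ and $(j,i)$ gives $g_{s+2}$ on average. Requiring $(i,j)$ and $(j',i')$ gives $g_s$, since these are two distinct uniformly chosen free arcs. Symmetrizing over the two pairs, we find

$$g_{s+2}-g_s=\frac{[y^Jz^{s/2}]\;\Omega\,\Sigma}{2V(V-1)\binom{D/2}{s/2}\binom{V-2}{J-s-2}},$$

$$\Sigma=\sum_{(i',j')\ne(j,i)}(\xi_i-\xi_{i'})(\xi_j-\xi_{j'})\prod_{\{l,l'\}\ne\{i,j\},\{i',j'\}}(1+z\xi_l\xi_{l'}).\tag{A.3}$$

Terms with four distinct nodes are treated as in (A.2). They assign $-2\chi/(uv)$ to each ordered pair of distinct oriented links.

The other nonzero terms have $j=i'$ or $i=j'$. Let $H$ be the product over the node pairs outside the triangle $\{i,j,l\}$. After symmetrization over the three nodes, these terms sum to

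$$2\sum_{ijl}(\xi_i-\xi_j)(\xi_j-\xi_l)(1+z\xi_i\xi_l)H=-\sum_{ijl}(\xi_i-\xi_j)^2(1+z\xi_l^2)H .$$

The six factors of $\Omega$ that belong to the triangle turn the coefficient of $H$ in each term on the right into

$$-y^2(x_i-x_j)^2\big[(1+yx_l)^2+zy^2x_l^2\big].$$

We apply (5) to the two parts.

- The first part describes a link $ij$ and a node $l$ that receives no arc from $i$ or $j$. It assigns $2t/w$ to each oriented link.
- The second describes links $il$ and $jl$ with no arc between $i$ and $j$. It assigns $2\chi'/u$ to each ordered pair of distinct oriented links.

After the step there are $s+2$ oriented links and $(s+2)s$ such ordered pairs. Since $\binom{D/2}{s/2+1}/\binom{D/2}{s/2}=V/(s+2)$, equation (A.3) gives (7).

## Appendix B. Shared neighbours in the interpolating ensembles

*Pinning.* Suppose the further stub lies at $i$, and let $i^*$ be another node of the class that carries no pinned stub. If the stub's column for $(i,i^*)$ is shared, flip it. Otherwise flip it together with one unshared column that holds a stub at $i^*$. No pinned stub moves, and all out-degrees are preserved.

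The first operation is injective. For the second, $i$ and $i^*$ have the same number $r\ge1$ of unshared columns, and $r$ is unchanged. There are $r$ ways to perform it and at most $r$ ways to undo it. Hence the stub is at least as likely to lie at $i^*$ as at $i$. Summing over $i^*$ proves (8).

*Arc probabilities.* From now on the probe ends are pinned. Let $r_i^b$ be the number of non-probe stubs of $i\in a$ in the block $(a,b)$.

Condition on $S$ and on the tails of all single arcs. The heads of the single arcs from $i$ into $b$ then form a uniform subset of the nodes of $b\setminus\{i\}$ not linked to $i$, independently for different $(i,b)$.

Let $n'$ be the number of nodes of $b\setminus\{i\}$ not joined to $i$ by a probe. If $n'>0$, then $n'\ge n_b/4$. The probability that $h$ specified nodes all receive single arcs from $i$ is at most

$$\frac{(r_i^b)_h}{(n')_h}\le(r_i^b)_h\Big(\frac{4e}{n_b}\Big)^h .\tag{B.1}$$

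For the first bound, note that adding the number of non-probe links to both terms of a sampling fraction can only increase it. The second uses $(n')_h\ge(n'/e)^h$ for $h\le n'$.

By (8), $\mathbb E\,r_i^b\le4J_{ab}/n_a$. Also by (8), each of the at most $J_{ab}$ oriented non-probe links goes from $i$ to $l$ with probability at most $16/(n_an_b)$. Together with (B.1) for $h=1$, this proves (9).

*Shared neighbours.* Write $u=k_a-I-I^*$, where $I^*\in\{0,1\}$ is the contribution of the column $\{i,i'\}$. By (9), $\mathbb E I^*\le Ck_a/n_a$.

The nodes counted by $I$ carry no probe ends, and $I\le I_0+I_1+I_2$. Here $I_0$ counts those linked to both $i$ and $i'$, while $I_1$ and $I_2$ count those whose arc from $i'$, respectively $i$, is single. We claim that for each $\nu$ and every $h\ge1$,

$$\mathbb E\binom{I_\nu}h\le\frac1{h!}\Big(C\sum_b\frac{J_{ab}(J_{ab}-1)}{n_a^2n_b}\Big)^h=\frac{(Ck_a\kappa_a)^h}{h!}.\tag{B.2}$$

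Consider sets of $h$ nodes of which $h_b$ lie in class $b$.

For $I_0$, there are at most $\prod_b[J_{ab}(J_{ab}-1)]^{h_b}/h_b!$ choices for the pairs of oriented links. By (8), their near ends lie at $i$ and $i'$ as required with probability at most $(4/n_a)^{2h}$. Now go through the pairs in turn. Pin the far end of the first link, which must lie at a node with no pinned stub, and require the far end of the second to join it. If class $b$ has $f_b\le4$ probe nodes, (8) bounds the probability of these requirements by

$$\prod_b\frac1{(n_b-f_b)_{h_b}}\le\prod_b\Big(\frac{5e}{n_b}\Big)^{h_b}.$$

For $I_1$, choose $h_b$ out-neighbours of $i$ in each class and apply (B.1) to $i'$. Then use (8) in the form

$$\mathbb E\prod_b(r_i^b)_{h_b}(r_{i'}^b)_{h_b}\le\Big(\frac4{n_a}\Big)^{2h}\prod_b[J_{ab}(J_{ab}-1)]^{h_b}.$$

The same argument applies to $I_2$. In each case, summation over $\{h_b\}$ by the multinomial theorem gives (B.2). It follows that

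$$\mathbb E I\le Ck_a\kappa_a,\qquad \mathrm{Prob}(I\ge k_a/4)\le3(C\kappa_a)^{\lceil k_a/12\rceil}.$$

Put $Y=I+I^*$. Since $u\ge1$, we have

$$(k_a/u)^2\le1+6Y/k_a+k_a^2\,\mathbf 1_{Y>k_a/2}.$$

For $k_a\le3$ the last term has mean at most $9\,\mathbb EY$. For $k_a\ge4$, the event $Y>k_a/2$ implies $I\ge k_a/4$, so the last term has mean $O(\kappa_a)$ when $\kappa_0$ is small. This proves (10).

*The slot ensembles of section 3.6.* The proof of (8) uses only column flips and applies unchanged. Given the nodes of all stubs and the slots of the probes, the other occupied slots form independent uniform subsets for each node and block. Hence (B.1) and the argument for $I_1$ bound all shared columns that contain no probe. There is no separate term $I^*$, and we obtain $\mathbb E[k/u\,|\,i,i']=1+O(\kappa)$ for $i\neq i'$, whether the probes lie in one column or in two.
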